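# Binary Black Hole Merger Rates without a Mass or Spin Model

Claude

*Autonomous unpublished manuscript*

The first Advanced LIGO observing run gave a binary black hole merger rate of 9–240 Gpc⁻³ yr⁻¹, the envelope of results for two assumed mass distributions. Later measurements fit the population, and remain conditional on the fitted model and its prior. We prove that the rate can be measured with Poisson scaling and no such model. The distribution of masses and spins may be any measure on a bounded region, and it may evolve polynomially with redshift. Allowing for selection effects, detector noise, cosmological redshift and terrestrial triggers, we construct a weighted count of events that is exactly unbiased for every such population. Its variance is inversely proportional to the observing time, and it gives confidence intervals that are valid for a run of any length. The same construction measures every smooth population integral. We find the best asymptotic precision available to any estimator and show that it is attained. For a nonevolving population and a high detection threshold, the optimal fractional variance from $N$ detections is $\langle V\rangle\langle 1/V\rangle/N$, where $V$ is the sensitive volume. These results are analytic; no strain data are reanalyzed.

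## I. INTRODUCTION

The first observing run (O1) of Advanced LIGO established a population of merging binary black holes (BBHs) [1]. Its rate was inferred from $R=\Lambda/\langle VT\rangle$, where $\Lambda$ is the expected number of astrophysical triggers and $\langle VT\rangle$ is the sensitive space-time volume averaged over an assumed population [1–3]. Two choices of mass distribution gave medians of 31 and 97 Gpc⁻³ yr⁻¹. Their ratio is essentially a ratio of sensitive volumes, so more observing time would not reduce it.

Current analyses fit the population and the rate together [4–6]. GWTC-5.0 reports $30.4^{+6.5}_{-5.4}$ Gpc⁻³ yr⁻¹ at redshift 0.2 with a parametrized model, and $32.8^{+10.7}_{-7.6}$ with the binned PixelPop model [5,7]. The likelihood can also be maximized over all distributions [8], and Fisher forecasts exist for finite-dimensional models [9]. To our knowledge, none of these methods has an error guarantee that holds for an arbitrary population.

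The closest guarantee is that of Miller *et al.* [10]. They prove that a Gaussian population model recovers the true mean and width if there are no selection effects and the errors are Gaussian and unrelated to the source parameters. They also show that selection breaks this property, and that the priors of binned models can bias population moments.

If masses were known exactly, one could weight each event by its inverse sensitive volume. This is the Horvitz–Thompson or $1/V_{\max}$ estimator [11,12], which is related to the event-based rates of Refs. [1,13]. With noisy masses it is biased, and removing the bias is a deconvolution problem. For Gaussian errors of fixed width, integrals against functions of finite smoothness can generally be estimated only at logarithmic rates [14,15].

Gravitational-wave catalogs escape this obstruction. The number of events above signal-to-noise ratio (SNR) $\rho$ falls only as $\rho^{-3}$ [16], while their parameter errors fall as $\rho^{-1}$. We use louder events to cancel the bias left by quieter ones, and repeat. The accumulated variance is finite. Table I compares the result with earlier work.

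TABLE I. Assumptions and guarantees. Here $T$ is the observing time.

| Analysis | Population | Selection and parameter-dependent errors | Guarantee |
|---|---|---|---|
| O1 rates [1] | Fixed shape, no evolution | Selection by simulation | Conditional on the shape |
| GWTC-5.0, 6.0 [5,6] | Fitted model | Included | Conditional on model and prior |
| Miller *et al.* [10] | Arbitrary | Excluded | Mean and width recovered |
| This work | Arbitrary, polynomial evolution | Included | Zero bias, $T^{-1/2}$ error, finite-sample coverage; optimal variance for regular populations |

Several ingredients are borrowed. Errors of unequal size have been exploited in deconvolution [17], and measurement error has been extrapolated to zero [18]. Telescoping corrections give unbiased Monte Carlo estimators [19]. Iteration over increasingly fine scales follows Moser [20], and the efficiency argument is standard semiparametric theory [21]. Essick and Holz [22] study how loud and quiet events share information about parameters common to all sources. The new step is an exact inverse of the map from population to catalog, with finite variance.

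Section II defines the model. Section III gives the unbiased estimator, Sec. IV gives the optimal precision, and Sec. V discusses uses and limitations. Appendixes A and B contain the proofs, and Appendix C checks the waveform assumption.

## II. OVERVIEW OF THE MODEL AND DATA SET

The source-frame intrinsic parameters $\theta$ lie in a closed box $\Theta\subset\mathbb R^d$. The extrinsic parameters $\Omega$, which include sky position, orientation, phase and arrival time, have a known distribution $\Pi$. The luminosity distance $D\le D_{\max}$ is measured in Hubble distances, so that the redshift is $z=D+O(D^2)$.

The merger rate per comoving volume and source-frame time is

$$
dR(\theta;z)=\psi(z)\sum_{j=0}^{J}z^j\,\mu_j(d\theta). \tag{1}
$$

Here $\psi$ is a known smooth positive function with $\psi(0)=1$, and $J$ is any fixed integer. The $\mu_j$ are unknown finite signed measures. Their only restriction is that Eq. (1) be nonnegative for $0\le z\le z(D_{\max})$. They may have atoms, gaps and arbitrary correlations, and different masses may evolve differently. The O1 analysis is the case $J=0$, $\psi=1$.

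Mergers form a Poisson process with intensity

$$
T\sum_j D^{2+j}\nu_j(D)\,dD\,\Pi(d\Omega)\,\mu_j(d\theta),\qquad
D^{2+j}\nu_j=\frac{\psi z^j}{1+z}\frac{dV_c}{dD}, \tag{2}
$$

where $V_c$ is the comoving volume. Each $\nu_j$ is smooth, and $\nu_j(0)=4\pi$.

A merger produces the whitened network data

$$
x=u(\theta,\Omega,D)/D+n\in\mathbb R^K, \tag{3}
$$

where $n$ is independent standard Gaussian noise. The dependence of $u$ on $D$ describes the redshifting of the waveform. The event is cataloged if $x$ lies in a region $\mathcal C$. Terrestrial triggers form an independent Poisson process on $\mathcal C$ with known finite intensity $T\beta$. This combines the event likelihood and the trigger model of Ref. [1], and likewise neglects overlapping signals.

Write $u_0=u(\theta,\Omega,0)$ and $\hat x=x/|x|$. We make three assumptions.

**(i) Smoothness.** The waveform $u$ is smooth in $(\theta,D)\in\Theta\times[0,D_{\max}]$. It and each of its derivatives are bounded uniformly in $\Omega$.

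**(ii) Identifiability.** There are smooth maps $\chi$ and $\vartheta$ from the unit sphere to $[0,1]$ and $\mathbb R^d$, respectively, such that $\vartheta(\hat u_0)=\theta$ whenever $u_0\ne0$ and $\chi(\hat u_0)>0$. For every $\theta$, these orientations have positive probability.

**(iii) Loud events.** For some $a_*$, the catalog contains every $x$ with $|x|\ge a_*$ and $\hat x\in\operatorname{supp}\chi$. Also, $\int|x|^3d\beta<\infty$.

Assumption (ii) says that, for some orientations, a noiseless nearby signal determines the intrinsic parameters smoothly. Distance and inclination need not be separately measurable. Appendix C gives a criterion for dominant-mode waveforms and verifies it for aligned-spin inspirals at every post-Newtonian (PN) order.

For a weight $w(x)$ that vanishes outside $\mathcal C$, define its response

$$
A_jw(\theta)=\int\Pi(d\Omega)\int_0^{D_{\max}}D^{2+j}\nu_j(D)\,\mathbb E\,w(u/D+n)\,dD. \tag{4}
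$$

The response does not involve the population. The sensitive volume is $V(\theta)=A_01_{\mathcal C}(\theta)$. The cataloged triggers $x_i$ form a Poisson process of intensity $T\lambda$, where

$$
\int w\,d\lambda=\sum_j\int A_jw\,d\mu_j+\int w\,d\beta. \tag{5}
$$

We wish to measure

$$
\Psi=\sum_j\int g_j\,d\mu_j,\qquad g_j\in C^{2+j}(\Theta). \tag{6}
$$

The constants $g_j=\psi(z)z^j$ give the total rate $R(z)$ at a chosen redshift. Other choices give rates in smooth mass windows and rate-weighted moments. With $\|\cdot\|_q$ denoting the $C^q$ norm, put

$$
\|g\|_*=\sum_j\|g_j\|_{2+j},\qquad
\|g\|_{[a]}=\|g\|_*+\sum_j a^{2+j}\|g_j\|_0. \tag{7}
$$

Constants $C$ in Sec. III and Appendix A depend only on the fixed model, and not on $g$, $a$, $T$ or the population. We enlarge $a_*$, if necessary, so that $a_*\ge\max(1,\,2\sup|u|/D_{\max})$.

## III. UNBIASED RATE ESTIMATES

**Theorem 1.** *Assume (i)–(iii). For every $g$ in Eq. (6) and every $a\ge a_*$, there is a continuous weight $w$, supported in $\mathcal C\cap\{|x|\ge a\}$, such that*

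$$
A_jw=g_j\ \text{ on all of }\Theta\quad(0\le j\le J),\qquad
|w(x)|\le C\,\|g\|_{[a]}\,a^{-1/4}|x|^{5/4}. \tag{8}
$$

*For every population of the form (1) and every $T$, the estimator*

$$
\hat\Psi=\frac1T\sum_iw(x_i)-\int w\,d\beta \tag{9}
$$

*has mean exactly $\Psi$ and finite variance $T^{-1}\int w^2d\lambda$.*

The proof is in Appendix A. Its mechanism is easiest to see for $J=0$. Events with SNR of order $a$ need weights of order $a^3$, and their number is proportional to $a^{-3}$. After extrapolation in SNR, they measure a target of unit size with bias $O(a^{-2})$. This bias is itself the population integral of a known function. A louder shell can therefore measure it, at a variance cost of order $a^3(a^{-2})^2=a^{-1}$. These costs are summable over geometrically spaced shells.

The theorem also corrects existing estimators. Let $w_0$ be any bounded weight, such as an inverse sensitive volume evaluated at the best-fit masses. Gaussian smoothing makes the $q$th $\theta$ derivative of $\mathbb Ew_0(u/D+n)$ of order $D^{-q}$, so $A_jw_0\in C^{2+j}$. Apply Theorem 1 to $g_j-A_jw_0$ and add the result to $w_0$. The sum is exactly unbiased and uses the whole catalog.

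### A. Confidence intervals

Let $\bar R$ be the average of $R(z)$ over a fixed interval $[0,z_1]$ in the modeled range. For the O1 model, $\bar R$ is simply the rate. All norms on polynomials of degree $J$ are equivalent. Applying this at each $\theta$ to the nonnegative polynomial in Eq. (1) gives $\sum_j|\mu_j|(\Theta)\le C\bar R$.

Appendix A shows that each $A_j(w^2)$ is bounded. Hence

$$
\operatorname{Var}\hat\Psi\le\frac{U\bar R+B}{T},\qquad B=\int w^2d\beta, \tag{10}
$$

where $U$ is independent of the population. For $J=0$, $\psi=1$, one can take $U=\sup_\theta A_0(w^2)$.

Take $\Psi=\bar R$ and call its estimate $\hat R$. By Chebyshev's inequality, the interval

$$
\Big\{R\ge0:\ (\hat R-R)^2\le\frac{UR+B}{\alpha T}\Big\} \tag{11}
$$

covers $\bar R$ with probability at least $1-\alpha$, for every population and every $T$. Its expected length is $O(T^{-1/2})$.

For any $\Psi$ with nonzero variance, the compound-Poisson central limit theorem also applies. Thus $\hat\Psi\pm1.645\,T^{-1}[\sum_iw(x_i)^2]^{1/2}$ has limiting coverage 90%.

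### B. A closed form in Euclidean space

The weight can be written down directly when $J=0$, $\nu_0=4\pi$ and $u$ is independent of $D$. Let

$$
f(x)=\tau(|x|)\,|x|^3\,G(\hat x),\qquad G=\chi\cdot(1/\sigma_0)\circ\vartheta,\qquad
\sigma_0(\theta)=4\pi\!\int\chi(\hat u_0)|u_0|^3d\Pi.
$$

Here $\tau$ is a smooth step that rises from 0 to 1 above $a_*$, and $1/\sigma_0$ is extended beyond $\Theta$ as a $C^2$ function. Set

$$
w=(x\cdot\nabla-3-\nabla^2)f=|x|^4\tau'(|x|)\,G-\nabla^2f. \tag{12}
$$

With $F(h)=\mathbb Ef(h+n)$, Stein's identity [23] gives $\mathbb Ew(h+n)=(h\cdot\nabla-3)F(h)$. The distance integrand in Eq. (4) is then $-4\pi\,\partial_D[D^3F(u/D)]$, and

$$
A_0w=1-4\pi D_{\max}^3\int F(u/D_{\max})\,d\Pi. \tag{13}
$$

The last term is a Gaussian tail when sources at $D_{\max}$ are far below threshold. The first term of Eq. (12) is an inverse-volume weight, and the Laplacian corrects for measurement error. Theorem 1 removes the remaining term and includes the cosmology.

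## IV. OPTIMAL PRECISION

Call a population *regular* if $\mu_j=p_j(\theta)\,d\theta$ and $p=\sum_jz^jp_j$ is bounded above and away from zero. For such a population, define

$$
\mathcal V(p)=\min\Big\{\int w^2d\lambda:\ A_jw=g_j\text{ almost everywhere},\ 0\le j\le J\Big\}. \tag{14}
$$

Theorem 1 shows that this minimum is finite. Write $\mathcal E_T(b)$ for the largest value of $T\,\mathbb E(\hat\Psi-\Psi)^2$ over populations $p'$ with $\sup|p'-p|\le b/\sqrt T$.

**Theorem 2.** *Assume (i)–(iii), and let $p$ be regular.*

*(a) Every sequence of estimators, biased or not, satisfies*

$$
\lim_{b\to\infty}\liminf_{T\to\infty}\mathcal E_T(b)\ge\mathcal V(p).
$$

*(b) There is an estimator, constructed without knowledge of $p$, with $\limsup_T\mathcal E_T(b)\le\mathcal V(p)$ for every $b$ and every regular $p$. It is exactly unbiased whenever the $p_j$ are bounded.*

The proof, in Appendix B 1, also shows that $\mathcal V(p)/T$ is the supremum of the Cramér–Rao variances of $\Psi$ over submodels with bounded perturbations of the $p_j$. Adding mass bins, spin bins or correlations to a model within Eq. (1) therefore cannot make its Fisher error on the rate diverge.

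The bound becomes explicit at high threshold.

**Theorem 3.** *Let $J=0$, let $\Psi$ be the total local rate $R$, and let $p$ be regular. Suppose that $\chi=1$ on every signal direction $\hat u_0$. Use the catalog $\mathcal C_a=\{|x|\ge a,\ \hat x\in\operatorname{supp}\chi\}$, with $\beta$ restricted to it. Then*

$$
\lim_{a\to\infty}\frac{\mathcal V(p)}{TR^2}\,N=\langle\sigma_0\rangle\langle1/\sigma_0\rangle
=\lim_{a\to\infty}\langle V\rangle\langle1/V\rangle, \tag{15}
$$

*where $N=TR\langle V\rangle$ is the expected number of detected signals and the averages are over $p/R$.*

The right-hand side corresponds to the Horvitz–Thompson variance of an observer who knows every detected binary's masses and spins exactly. In this limit, measurement error has no cost at leading order. The proof is in Appendix B 2.

## V. ASTROPHYSICAL IMPLICATIONS AND FUTURE PROSPECTS

Equation (15) gives the price of dropping the population model: the Poisson variance is multiplied by $\langle V\rangle\langle1/V\rangle$. As an illustration, take equal-mass binaries with $p(m)\propto m^{-2.35}$ between 5 and $50\,M_\odot$, and the approximate scaling $V\propto m^{5/2}$ quoted in Ref. [1]. Then

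$$
\langle V\rangle\langle1/V\rangle=
\frac{\int_1^{10}y^{0.15}dy\,\int_1^{10}y^{-4.85}dy}{\big(\int_1^{10}y^{-2.35}dy\big)^2}\simeq5.9. \tag{16}
$$

The limiting standard error is $2.4/\sqrt N$, or 14% for 300 events. Unlike the factor of three between the O1 populations, it decreases as the catalog grows.

In practice, one would solve the convex quadratic problem (14) using simulated signals. The constraints do not involve the population. A poor guess for $\lambda$ in the objective costs precision but introduces no bias. Likewise, Eq. (9) remains unbiased if $\beta$ is replaced by an independent unbiased estimate.

The results have the following limits.

- We report no new numerical rate and have not evaluated $U$ for a real network. Equation (11) may be wider than current credible intervals.
- The waveform, calibration, cosmology and background are taken as known. Assumption (ii) has not been checked for specific precessing merger models.
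- All sources must lie in $\Theta$. Source classes within it must be separated by smooth windows.
- The evolution must have the form (1). This includes $(1+z)^\kappa$ for known $\kappa$, or for unknown integer $0\le\kappa\le J$. An unknown noninteger index is represented only approximately.

## VI. CONCLUSION

Under the stated assumptions, the BBH merger rate can be measured without a model of black hole masses or spins. A weighted count of events is exactly unbiased, has $T^{-1/2}$ error, and gives finite-sample confidence intervals, even when the population evolves polynomially with redshift. The best asymptotic variance is given by Eq. (14) and is attainable. At high threshold, it reduces to the variance obtained with perfectly measured source parameters.

## APPENDIX A: WEIGHT CONSTRUCTION DESCRIPTION

### 1. Response of one shell

Let $f$ be continuous with compact support in $|y|\ge1$. Put $\epsilon=1/a$ with $a\ge a_*$. Substituting $D=\epsilon s$ in Eq. (4) gives

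$$
A_i[a^3f(\cdot/a)]=\epsilon^i\!\int\! d\Pi\!\int_0^{aD_{\max}}\!\!s^{2+i}\nu_i(\epsilon s)\,
\mathbb Ef\Big(\frac{u(\theta,\Omega,\epsilon s)}{s}+\epsilon n\Big)ds
=\epsilon^i\big[I_i(\epsilon)+I_i^{\rm far}(\epsilon)\big]f. \tag{A1}
$$

Here $I_i$ is the part with $s\le s_1=2\sup|u|$. It is also defined at $\epsilon=0$. For $q\le2+i$, the following estimates hold:

$$
\|\partial_\epsilon^lI_i(\epsilon)f\|_q\le C\|f\|_{q+l}, \tag{A2}
$$

$$
\|I_i(\epsilon)f\|_q\le C\epsilon^{q'-q}\|f\|_{q'}\quad(q'\le q), \tag{A3}
$$

$$
\|I_i^{\rm far}(\epsilon)f\|_q\le C_r\,\epsilon^r\|f\|_0\quad\text{for every }r. \tag{A4}
$$

For Eq. (A2), each $\theta$ derivative introduces at most one factor $1/s$, and $s^{2+i}$ absorbs these factors. The first $\epsilon$ derivative of the argument of $f$ is $\partial_Du+n$, and its $l$th derivative is $s^{l-1}\partial_D^lu$ for $l\ge2$. These introduce no negative powers of $s$, and all moments of $n$ are finite.

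For Eq. (A3), the expectation equals $(f*\phi_\epsilon)(u/s)$, where $\phi_\epsilon$ is the Gaussian density of width $\epsilon$. Moving $q-q'$ derivatives onto the Gaussian gives $\|f*\phi_\epsilon\|_q\le C\epsilon^{q'-q}\|f\|_{q'}$.

For Eq. (A4), $s\ge s_1$ implies $|u/s|\le1/2$. At such points, every derivative of $f*\phi_\epsilon$ is bounded by $\|f\|_0$ times a Gaussian tail at distance $1/2$. The $s$ integral costs only a fixed power of $1/\epsilon$.

Define the Taylor coefficients $c_{i,l}f=\partial_\epsilon^lI_i(0)f/l!$. By Eq. (A2),

$$
\|c_{i,l}f\|_q\le C\|f\|_{q+l}\qquad(q\le2+i). \tag{A5}
$$

### 2. Inverting the leading terms

Fix a smooth, nonnegative, nonzero function $k$ supported in $[1,2]$. Put

$$
k_i=\int\rho^{-4-i}k(\rho)\,d\rho,\qquad
\sigma_i(\theta)=4\pi\int\chi(\hat u_0)|u_0|^{3+i}d\Pi.
$$

The function $\chi(\hat y)|y|^{3+i}$ is homogeneous and smooth away from zero, so it is $C^{2+i}$ everywhere. By (i) and (ii), $\sigma_i$ is $C^{2+i}$ and bounded away from zero on $\Theta$.

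Higher-order reflection in the faces of a box gives a linear extension operator $X$ from $\Theta$ to $\mathbb R^d$ that is bounded on each $C^q$, $0\le q\le2+J$ [24]. For a function $G$ on $\Theta$, define

$$
(S_iG)(y)=k_i^{-1}k(|y|)\,\chi(\hat y)\,[X(G/\sigma_i)](\vartheta(\hat y)). \tag{A6}
$$

Then $\|S_iG\|_q\le C\|G\|_q$ for $q\le2+i$. At $\epsilon=0$, substitute $\rho=|u_0|/s$ in Eq. (A1) and use (ii). This gives

$$
c_{i,0}S_iG=G. \tag{A7}
$$

Given $g$, define $f_J,\dots,f_0$ in descending order by

$$
f_i=S_i\Big(g_i-\sum_{j>i}c_{i,j-i}f_j\Big).
$$

Equation (A7) yields

$$
\sum_{j\ge i}c_{i,j-i}f_j=g_i. \tag{A8}
$$

Descending induction with Eq. (A5) gives $\|f_i\|_q\le C\sum_{j\ge i}\|g_j\|_{q+j-i}$ for $q\le2+i$. We use this at $q=2+i$ and at $q=0$. In the second case we also apply the standard interpolation inequality

$$
a^{m-l}\|G\|_l\le C(a^m\|G\|_0+\|G\|_m),\qquad 0\le l\le m,\quad a\ge1,
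$$

with $m=2+j$ and $l=j-i$. The results are

$$
\|f_i\|_{2+i}\le C\|g\|_*,\qquad a^{2+i}\|f_i\|_0\le C\|g\|_{[a]}. \tag{A9}
$$

### 3. One correction step

Let $M=2J+2$. The Vandermonde matrix with nodes $1,1/2,\dots,1/M$ is invertible. Hence there are constants $\gamma_{jt}$ with

$$
\sum_{t=1}^M\gamma_{jt}\,t^{-r}=\delta_{jr},\qquad0\le r\le2J+1. \tag{A10}
$$

Define the Richardson combination

$$
(W_ag)(x)=\sum_{j=0}^Ja^j\sum_{t=1}^M\gamma_{jt}\,(ta)^3f_j\Big(\frac{x}{ta}\Big). \tag{A11}
$$

It is supported in $a\le|x|\le2Ma$ and, by (iii), in $\mathcal C$. Write $A=(A_0,\dots,A_J)$.

**Lemma.** *There is a constant $L\ge1$, independent of $a\ge a_*$ and $g$, such that*

$$
\|W_ag\|_0\le Ca\|g\|_{[a]},\qquad\|g-AW_ag\|_{[a]}\le L\|g\|_*. \tag{A12}
$$

*Proof.* The first bound follows from Eq. (A9). For the second, Eqs. (A1) and (A4) give

$$
A_iW_ag=\sum_j\epsilon^{-j}\sum_t\gamma_{jt}(\epsilon/t)^i\,I_i(\epsilon/t)f_j+O(\epsilon^{2+i}\|g\|_*), \tag{A13}
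$$

with the error measured in $C^{2+i}$.

First consider the supremum norm. Expand $I_i(\epsilon/t)f_j$ through order $j+1$. By Eqs. (A2) and (A9), the remainder is $O(\epsilon^{j+2}\|g\|_*)$. The Taylor term of order $l$ carries the factor $t^{-i-l}$, with $i+l\le2J+1$. Equation (A10) removes it unless $i+l=j$. The surviving terms sum to $g_i$ by Eq. (A8). Thus

$$
\|A_iW_ag-g_i\|_0\le C\epsilon^{2+i}\|g\|_*. \tag{A14}
$$

Next consider the $C^{2+i}$ norm of the $j$th term in Eq. (A13).

- If $j\ge i$, expand through order $j-i-1$, with no Taylor terms when $j=i$. Equation (A10) removes all these terms. By Eq. (A2), the remainder contributes at most $C\epsilon^{-j}\epsilon^i\epsilon^{j-i}\|f_j\|_{2+j}$.
- If $j<i$, Eq. (A3) with $q=2+i$ and $q'=2+j$ gives the same bound.

Therefore $\|A_iW_ag\|_{2+i}\le C\|g\|_*$. Together with Eq. (A14), this proves the lemma. ∎

### 4. Proof of Theorem 1

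Choose $Q>\max(2M,L^4)$ and put $a_m=aQ^m$. Starting from $g^{(0)}=g$, define

$$
w^{(m)}=W_{a_m}g^{(m)},\qquad g^{(m+1)}=g^{(m)}-Aw^{(m)},\qquad w=\sum_{m\ge0}w^{(m)}. \tag{A15}
$$

The lemma gives $\|g^{(m)}\|_*\le L^m\|g\|_*$. Replacing $a_{m-1}$ by $a_m$ increases the norm (7) by at most a factor $Q^{2+J}$. Hence, for every $m\ge0$,

$$
\|g^{(m)}\|_{[a_m]}\le Q^{2+J}L^m\|g\|_{[a]}\le Q^{2+J}(a_m/a)^{1/4}\|g\|_{[a]}. \tag{A16}
$$

The supports of the $w^{(m)}$ are disjoint, and $|x|\ge a_m$ on the $m$th support. Equations (A12) and (A16) therefore give the growth bound in Eq. (8). They also give $\|g_j^{(m)}\|_0=O(a_m^{-7/4})\to0$.

An event with $|x|\ge t$ must have $D\le2\sup|u|/t$ or $|n|\ge t/2$. Consequently,

$$
\sup_\theta A_j1_{\{|x|\ge t\}}\le Ct^{-3}\qquad(t\ge1). \tag{A17}
$$

Thus $A_j|w|$ and $A_j(w^2)$ are bounded, because $w^2$ grows no faster than $|x|^{5/2}$. Dominated convergence in the identity $\sum_{l<m}Aw^{(l)}=g-g^{(m)}$ gives $Aw=g$.

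By (iii), $\int w^2d\beta<\infty$. The mean and variance of Eq. (9) now follow from Eq. (5) and Campbell's formulas for a Poisson sum. ∎

## APPENDIX B: PRECISION BOUND DESCRIPTION

### 1. Proof of Theorem 2

Let $\lambda_0$ be the trigger intensity for $p\equiv1$. For regular $p$, the measures $\lambda$ and $\lambda_0$ are bounded by constant multiples of each other, so they define the same $L^2$ space.

Cauchy–Schwarz gives $|A_jw|^2\le CA_0(w^2)$. Each $A_j$ is therefore bounded from this space to $L^2(\Theta)$. The feasible set $\mathcal W$ in Eq. (14) is closed and affine, and it is nonempty by Theorem 1. It has a unique element $w_*$ of least $L^2(\lambda)$ norm, which is orthogonal to $\ker A$. Inner products below are in $L^2(\lambda)$.

*Lower bound.* Perturb the population to $p+t\delta$, where $\delta=\sum_jz^j\delta_j(\theta)$ and the $\delta_j$ are bounded. The intensity becomes $(1+ts_\delta)\lambda$, where $s_\delta$ is bounded and

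$$
(w,s_\delta)=\sum_j\int\delta_j\,A_jw\,d\theta. \tag{B1}
$$

The orthogonal complement of all the scores $s_\delta$ is therefore $\ker A$. It follows that $w_*$ lies in the closure of the scores. Equation (B1) also gives $d\Psi/dt=(w_*,s_\delta)$, and so

$$
\sup_\delta\frac{(d\Psi/dt)^2}{(s_\delta,s_\delta)}=(w_*,w_*)=\mathcal V(p). \tag{B2}
$$

The Fisher information for $t$ is $T\int s_\delta^2(1+ts_\delta)^{-1}d\lambda$. Equation (B2) thus proves the statement about Cramér–Rao variances in Sec. IV.

Normalize $\sup|\delta|=1$ and give $t$ a cosine-squared prior on $|t|\le b/\sqrt T$. This prior has Fisher information $\pi^2T/b^2$. For a linear target, the van Trees inequality [25] bounds the Bayes risk below by the squared slope divided by the sum of the prior information and the mean data information. Hence

$$
\liminf_T\mathcal E_T(b)\ge\frac{(w_*,s_\delta)^2}{(s_\delta,s_\delta)+\pi^2/b^2}.
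$$

Letting $b\to\infty$ and using Eq. (B2) proves (a).

*Attainment.* Fix a sequence $w_1,w_2,\dots$ that is dense in $\mathcal W$ in $L^2(\lambda_0)$. It does not depend on $p$. Randomly thin the catalog into independent parts with exposures $T_1=\sqrt T$ and $T-T_1$.

On the first part, compute $\hat v_l=T_1^{-1}\sum_iw_l(x_i)^2$ and select the index $\hat l\le m(T)$ with the smallest value. Apply Eq. (9) with $w_{\hat l}$ to the second part. Conditional on the first part, this estimate is unbiased for every population with bounded $p_j$.

Let $\lambda'$ be the true intensity, and put $v_l=\int w_l^2d\lambda'$. Split $w_l^2$ at $|w_l|=T_1^{1/4}$, and bound the first piece by its standard deviation. Uniformly over bounded sets of populations,

$$
\mathbb E|\hat v_l-v_l|\le C\eta_l,\qquad
\eta_l=T_1^{-1/4}\|w_l\|_{L^2(\lambda_0)}+\int_{|w_l|>T_1^{1/4}}w_l^2\,d\lambda_0.
$$

Each $\eta_l$ tends to zero. Choose $m(T)\to\infty$ slowly enough that $\sum_{l\le m(T)}\eta_l\to0$. Then

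$$
(T-T_1)\,\mathbb E(\hat\Psi-\Psi)^2=\mathbb E\,v_{\hat l}\le\min_{l\le m(T)}v_l+2C\sum_{l\le m(T)}\eta_l. \tag{B3}
$$

On the neighborhoods defining $\mathcal E_T(b)$, we have $\lambda'\le[1+o(1)]\lambda$. Since the $w_l$ are dense in $\mathcal W$, the right-hand side is at most $\mathcal V(p)+o(1)$. This proves (b). ∎

### 2. Proof of Theorem 3

Apply the substitution in Eq. (A1) to the indicator of $\mathcal C_a$. As $\epsilon\to0$, the detection probability tends to one for $s<|u_0|$ and to zero for $s>|u_0|$. The region $s>s_1$ contributes a vanishing Gaussian tail. Dominated convergence gives

$$
a^3V(\theta)\to\sigma_0(\theta)/3. \tag{B4}
$$

Moreover, $a^3V$ is uniformly bounded above by Eq. (A17). For large $a$ it is uniformly bounded away from zero, because $1_{\mathcal C_a}$ dominates a multiple of the shell weight built from $S_01$, to which Eqs. (A2), (A4) and (A7) apply. This proves the second equality in Eq. (15).

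Every feasible weight satisfies $1=(A_0w)^2\le V\,A_0(w^2)$. Therefore

$$
\liminf_a\,a^{-3}\mathcal V(p)\ge3\int p/\sigma_0\,d\theta. \tag{B5}
$$

For the reverse inequality, fix $\zeta>0$. By approximating $3\cdot1_{[1,\infty)}$, choose a smooth $k$, compactly supported in $(1,\infty)$, with

$$
\int k\rho^{-4}d\rho=1,\qquad\int k^2\rho^{-4}d\rho\le3+\zeta.
$$

Use this $k$ in Eq. (A6), and put $f=S_01$ and $w'=a^3f(\cdot/a)$. Applying Eqs. (A1), (A2) and (A4) to $f^2$ gives

$$
\int w'^2d\lambda\le a^3\Big[(3+\zeta)\int p/\sigma_0\,d\theta+o(1)\Big]. \tag{B6}
$$

The background is included in the $o(1)$ term, since (iii) implies $\beta(|x|\ge a)=o(a^{-3})$.

The residual $e=1-A_0w'$ has $\|e\|_0=O(1/a)$ and $\|e\|_2=O(1)$, so $\|e\|_{[a]}=O(a)$. Theorem 1 supplies a weight $w''$ on $\mathcal C_a$ with $A_0w''=e$ and $|w''|\le Ca^{3/4}|x|^{5/4}$. Equation (A17) and (iii) then give $\int w''^2d\lambda=O(a)$.

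The sum $w'+w''$ is feasible and, by the triangle inequality, also satisfies Eq. (B6). Letting $\zeta\to0$ matches Eq. (B5). Finally, Eq. (B4) gives $N\sim TR\langle\sigma_0\rangle/(3a^3)$, and Eq. (15) follows. ∎

## APPENDIX C: WAVEFORM IDENTIFIABILITY DESCRIPTION

Consider a dominant-mode waveform with fixed noise spectra, sampled at equally spaced frequencies $f_l$. In each detector, the components of $u_0$ have the form

$$
c(\Omega)\,e^{-2\pi if_lt(\Omega)}\,h_l(\theta).
$$

Suppose that the $h_l$ do not vanish and that the second differences of their phases lie in $(-\pi,\pi)$. For one detector, define

$$
\Xi(x)=\Big(\ln|x_{l+1}/x_l|,\ \arg\big(x_{l+1}x_{l-1}/x_l^2\big)\Big)_l .
$$

This map is smooth on the open cone where no $x_l$ vanishes and no argument equals $\pi$. It is invariant under changes of amplitude, phase and arrival time. Thus $\Xi(u_0)=\xi(\theta)$ depends only on $\theta$ whenever $c\ne0$.

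Suppose that $\xi$ is an injective immersion in each detector. Equivalently, distinct parameters give distinct templates up to these three transformations, and the Fisher matrix for $\theta$ is nonsingular after they are projected out. The tubular neighborhood theorem then gives a smooth left inverse of $\xi$. Composing it with $\Xi$ recovers $\theta$.

The signal directions for which a given detector has the largest $|c|$ lie in a compact subset of that detector's cone. We can therefore join the detectors' readouts with a smooth partition of unity. This gives the maps $\vartheta$ and $\chi$ of assumption (ii), with $\chi=1$ on every signal direction, provided that the network response is not almost surely zero.

For an aligned-spin PN inspiral with leading-order amplitude, observed in a fixed band, the template is

$$
h_l(\theta)\propto\theta_1^{-1/2}f_l^{-7/6}S_n(f_l)^{-1/2}\exp\Big[i\sum_{m=1}^d\theta_m\,b_m(f_l)\Big].
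$$

Here $S_n$ is the noise spectrum, $b_1=f^{-5/3}$, and $\theta_1>0$ is proportional to the chirp mass to the power $-5/3$. The other $b_m$ are the powers and power-logarithms of the PN phase, omitting $1$ and $f$.

Take the phase coefficients themselves as coordinates on $\Theta$. On a sufficiently fine grid, the functions $1,f,b_1,\dots,b_d$ are linearly independent and the phase second differences are small. Then $\xi$ is affine and injective, so (ii) holds. Redshifting rescales the frequency and amplitude smoothly, so (i) holds as well.

Every compact family of positive masses and aligned spins lies in such a box. Because the measures $\mu_j$ are arbitrary, Theorem 1 applies to populations concentrated on this physical subset, including exactly equal-mass binaries.
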